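\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rems}{Remarks}
\newtheorem{prop}{Proposition}
\newtheorem{corl}{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stochastic flows between the Wiener solution\\ and the coalescing flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of all stochastic flows of kernels solving a non Lipschitzian equation on a general state space. Every solution is joined to a Wiener solution by a path of solutions. If there is no molecular diffusion and nearby particles meet before they separate, then either the solution is unique or the solutions include a family indexed by the symmetric probability measures on $[0,1]$, as for Tanaka's equation. On the line this holds for every bounded nondegenerate measurable diffusion coefficient. The same construction gives sticky flows for general Feller processes under a meeting condition.
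\end{abstract}
\textbf{Key words}: Stochastic flows of kernels, Wiener solution, Coalescence, Sticky flows, Walsh Brownian motion.\\
\textbf{AMS Subject Classification}: Primary 60H25; Secondary 60H10, 60J60.

\section{Introduction and main results.}

In \cite{LR02}, \cite{LR04}, Le Jan and Raimond showed that non Lipschitzian stochastic differential equations are naturally solved by stochastic flows of kernels. One solution, the Wiener solution, is a function of the driving noise. There may be others, and a basic problem of the theory is to know how many. For Tanaka's equation
$$K_{s,t}f(x)=f(x)+\int_s^tK_{s,u}(f'\,\mathrm{sgn})(x)W(du)+\frac12\int_s^tK_{s,u}f''(x)du,$$
the solutions correspond to the probability measures on $[0,1]$ with mean $\frac12$ \cite{LR06}. The measure is the law of the fraction of mass sent to the right when an excursion starts. Hajri \cite{H} obtained a classification of the same kind on a star graph, for an equation whose one point motion is Walsh Brownian motion. Measures on $[0,1]$ also govern the sticky flows of \cite{LRs}, \cite{HW}, \cite{SSS}.

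These results depend on explicit formulas, on reversibility, or on special properties of real Brownian motion. The general theory of \cite{LR04} supplies two flows: the Wiener solution and, under a meeting condition, a coalescing flow. Our purpose is to show that the infinite dimensional family found for Tanaka's equation is present in general.

Throughout, $(M,d)$ is a locally compact separable metric space, and a \emph{flow} is a stochastic flow of kernels in the sense of \cite{LR04} (see also Definition 3 in \cite{H}). The $n$ point motion of a flow $K$ is the Feller process with semigroup $P^{(n)}_t=E[K_{0,t}^{\otimes n}]$. Its coordinates are called \emph{particles} of $K$, and $\tau$ denotes the first time two of them are equal. Laws of flows are given the topology of convergence of $P_t^{(n)}F(x)$ for all $n,t,x$ and $F\in C_0(M^n)$.

\begin{defin}(Domination.)\\
Let $\Theta$ be a compact metric space. A family $(K^\theta)_{\theta\in\Theta}$ is a joint flow if $(x,\theta)\mapsto K^\theta_{s,t}(x)\otimes\delta_\theta$ is a flow on $M\times\Theta$. We say that $K$ dominates $\bar K$ if they can be realized as a joint flow with $E[K_{s,t}(x)|\bar K]=\bar K_{s,t}(x)$ for all $s\le t$, $x\in M$.
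\end{defin}

\begin{defin}(Condition $(C)$, \cite{LR04}.)\\
A flow satisfies $(C)$ if its two point motion $(X,Y)$ is such that, for all $t,\eta>0$ and $x\in M$,
$$\lim_{y\to x}\PP_{x,y}\big(\tau>t,\ d(X_t,Y_t)>\eta\big)=0.$$
\end{defin}

\noindent Our first result holds for arbitrary flows.

\begin{thm}\label{arc}
Suppose that $K$ dominates $\bar K$ and $K\ne\bar K$. There is a joint flow $(K^\theta)_{\theta\in[0,1]}$ such that $(K^0,K^1)\overset{law}{=}(\bar K,K)$ and
$$E[K^{\theta'}_{s,t}(x)\,|\,K^\eta,\ \eta\le\theta]=K^\theta_{s,t}(x)\quad\textrm{for all }\theta\le\theta',\ s\le t,\ x\in M.$$
The law of $K^\theta$ is a continuous and one to one function of $\theta$.
\end{thm}

\noindent Let $\mathcal M$ be the set of probability measures on $[0,1]$ invariant under $q\mapsto1-q$, with the weak topology. Write $m_n=\int q^nm(dq)$. The main result is the following

\begin{thm}\label{main}
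Let $\bar K$ be a flow which satisfies $(C)$ and is not a flow of mappings. To each $m\in\mathcal M$ one can associate a flow $K^m$ in such a way that:
\begin{itemize}
\item[(a)] $K^m$ dominates $\bar K$, and their two point motions agree up to time $\tau$.
\item[(b)] For every $n$, $K^m$ and $K^{m'}$ have the same $n$ point motion if and only if $m_k=m'_k$ for all $k\le n$.
\item[(c)] The map $m\mapsto\mathrm{law}(K^m)$ is a homeomorphism of $\mathcal M$ onto its image. If $m\le m'$ in the convex order, then $K^{m'}$ dominates $K^m$.
\item[(d)] $K^m$ is a flow of mappings if and only if $m=\frac12(\delta_0+\delta_1)$. There is $x_0\in M$ such that, for all $m$, two particles of $K^m$ started at $x_0$ spend a positive expected time together.
\end{itemize}
\end{thm}

To apply these theorems, fix a Feller semigroup $P$ on $M$ and a set $\mathcal D$ of Borel functions. For each $f\in\mathcal D$, let $Af$ and $D_kf$, $k\geq1$, be Borel functions such that for all $t,x$,
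$$P_tf^2(x)+\int_0^tP_u\Big((Af)^2+\sum_k(D_kf)^2\Big)(x)du<\infty.$$
A sequence $W=(W^k)$ of independent real white noises will be identified with the flow of translations it induces on the torus $\T=(\R/\Z)^{\N}$. By continuity of paths, this loses no information.

\begin{defin}(Equation $(E)$.)\\
We say that $(K,W)$ solves $(E)$ if it is a flow on the disjoint union $M\sqcup\T$, the one point semigroup of $K$ is $P$, and for all $s\le t$, $x\in M$, $f\in\mathcal D$,
$$K_{s,t}f(x)=f(x)+\sum_k\int_s^tK_{s,u}D_kf(x)W^k(du)+\int_s^tK_{s,u}Af(x)du\quad a.s.$$
It is a Wiener solution if $K$ is a function of $W$. It is pure (or without molecular diffusion) if a particle $X$ of $K$, started anywhere and run jointly with $W$, satisfies
$$f(X_t)=f(X_0)+\sum_k\int_0^tD_kf(X_u)W^k(du)+\int_0^tAf(X_u)du,\quad f\in\mathcal D.$$
\end{defin}

\noindent If $K$ is a solution, then $K^W=E[K|W]$ is a Wiener solution (Lemma \ref{solves}). It is pure when $K$ is a flow of mappings. The Wiener solution is known to be unique for the equations studied in \cite{LR04}, \cite{LR06}, \cite{H}, \cite{HR}.

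\begin{thm}\label{sde}
Let $(K,W)$ solve $(E)$.\\
(1) If $K\neq K^W$, these two flows are the endpoints of an arc of solutions. Hence, when the Wiener solution is unique, the set of laws of solutions is arcwise connected: it is a single point or it has the power of the continuum.\\
(2) Suppose that $K^W$ is pure and satisfies $(C)$. Then either $K^W$ is a flow of mappings and $K=K^W$, or $(E)$ has a family of solutions $(K^m)_{m\in\mathcal M}$ with the properties (a)--(d) for $\bar K=K^W$.
\end{thm}

\noindent On the line, the hypotheses of (2) need no verification.

\begin{corl}\label{line}
Let $\sigma:\R\to\R$ be Borel, with $|\sigma|$ bounded above and away from $0$. Let $(E)$ be the equation associated to $dX_t=\sigma(X_t)dW_t$: $P$ is the semigroup of this diffusion, and $D_1f=\sigma f'$, $Af=\frac12\sigma^2f''$ for $f\in C^2$ with $f',f''$ bounded. If pathwise uniqueness holds from every point, then $(E)$ has exactly one solution. Otherwise it has a family of solutions $(K^m)_{m\in\mathcal M}$ with the properties (a)--(d).
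\end{corl}

\noindent The second case includes Barlow's equations \cite{B}, where $\sigma$ is positive and H\"older continuous. Applying Theorem \ref{main} to the deterministic flow $\bar K_{s,t}=P_{t-s}$, we obtain sticky flows on general spaces.

\begin{corl}\label{sticky}
Let $P$ be the semigroup of a non deterministic Feller process such that two independent copies satisfy $(C)$. There are flows $(K^m)_{m\in\mathcal M}$ with the properties (b)--(d) whose $n$ point motions consist, up to time $\tau$, of independent copies of this process. This applies to Walsh Brownian motion on any star graph with finitely many rays. It also applies to every real L\'evy process whose exponent satisfies $\int(1+\mathrm{Re}\,\Psi(\lambda))^{-1}d\lambda<\infty$, such as the stable processes of index greater than $1$.
\end{corl}

\begin{rems}
(1) These results are not a complete classification. A given equation may have many solutions besides the $K^m$, as \cite{LR06} and \cite{H} show. Moreover, our family depends on a base point and on the choice of a limit, and it need not inherit the symmetries of the equation.\\
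(2) Condition $(C)$ cannot be removed from Theorem \ref{sde} (2). For the equation of \cite{H} with $\alpha^+=\frac12$ and $N>2$, the Wiener solution is pure, is not a flow of mappings, and is the only solution.\\
(3) Theorem \ref{sde} (1) applies to the interface equation of \cite{HR}, whose classification was left open there. Part (2) applies to the intermediate phase of the isotropic flows of \cite{LR04}, where sticky behavior was predicted in \cite{GH}.
\end{rems}

The proof of Theorem \ref{arc} switches at random between two flows on short time intervals. This device comes from Tsirelson's work on noise sensitivity \cite{T} and from the construction of coupled Brownian webs by Howitt and Warren \cite{HW2}. Theorem \ref{main} is in the spirit of the marking of the Brownian web in \cite{SSS}. On a general space there is no exponent telling us where and how often the mass should split. We read both from the two point motion of $\bar K$, by a last exit decomposition.

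The paper is organized as follows. Section 2 recalls the facts we need and gives a compactness lemma. Theorem \ref{arc} is proved in Section 3. The flows $K^m$ are constructed in Section 4, and Section 5 shows that they determine $m$. Section 6 contains the proofs of Theorem \ref{sde} and of the corollaries.

\section{Stochastic flows and discrete schemes.}

\subsection{Stochastic flows.}
We use three results of \cite{LR04}.
\begin{itemize}
\item[(F1)] (Theorem 2.1.) Laws of flows correspond bijectively to compatible families of Feller semigroups $(P^{(n)})_{n\geq1}$. The flow is a flow of mappings if and only if $P^{(2)}_tf^{\otimes2}(x,x)=P^{(1)}_tf^2(x)$ for all $t,x,f$.
\item[(F2)] (Lemma 3.2.) Filtering a flow with respect to a subnoise gives a flow which it dominates.
\item[(F3)] (Theorems 4.1 and 4.2; see also Section 4.2 in \cite{H}.) If $\bar K$ satisfies $(C)$, it is dominated by a flow of mappings $\varphi$ whose $n$ point motions agree with those of $\bar K$ up to time $\tau$. Particles of $\varphi$ which meet stay together.
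\end{itemize}
We take c\`adl\`ag versions of all $n$ point motions. By compatibility, any subfamily of particles is strong Markov in the filtration of the whole family.

In Sections 3--5 we assume that $M$ is compact. This is no restriction. A flow extends to the one point compactification, with $\infty$ as a trap. The flows we construct have the same one point motion as the given ones, so they restrict to flows on $M$.

\begin{lemma}\label{dom}
Let $(K^\theta)_{\theta\in\Theta}$ be a joint flow, $\theta\in\Theta_0\subset\Theta$ and $\theta'\in\Theta$. Suppose that
\begin{equation}\label{crit}
E\Big[\big(K^{\theta'}_{0,t}f(x)-K^\theta_{0,t}f(x)\big)\prod_{i=1}^nK^{\theta_i}_{0,t}f_i(x_i)\Big]=0
\end{equation}
for all $t$, $n\ge0$, $x,x_i\in M$, $f,f_i\in C_0(M)$ and $\theta_i\in\Theta_0$. Then $E[K^{\theta'}_{s,t}(x)|K^\eta,\eta\in\Theta_0]=K^\theta_{s,t}(x)$.
\end{lemma}
\begin{proof}
By (\ref{crit}), the transition probabilities of a finite system do not change when one particle has its label $\theta'$ replaced by $\theta$, provided the other labels are in $\Theta_0$. The moment $E[K^{\theta'}_{s,t}f(x)\prod_iK^{\theta_i}_{s_i,t_i}f_i(x_i)]$ is obtained by composing such transitions between the consecutive times among $s,t,s_i,t_i$, with particles inserted and removed at these times. So this moment does not change either. The monotone class theorem concludes.
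\end{proof}

\subsection{Limits of schemes.}
From now on $\delta$ ranges over $\{2^{-j},j\geq1\}$, and \textbf{limits as $\delta\to0$ are taken along a fixed free ultrafilter}.

A \emph{scheme} on a compact metric space $H$ consists, for each $\delta$, of i.i.d.\ random kernels $Q_0,Q_1,\dots$ We write $K_k=Q_0\cdots Q_{k-1}$ and $\Pi_n=E[Q_0^{\otimes n}]$, leaving $\delta$ implicit. We only need the variables $K_kf(x)$ to be jointly defined for finitely many $x$ at a time, with
$$E\prod_{i=1}^nK_kf_i(x_i)=\Pi_n^k(f_1\otimes\cdots\otimes f_n)(x_1,\dots,x_n).$$

\begin{lemma}\label{limit}
Assume that $\Pi_1=P_\delta$ for a fixed Feller semigroup $P$ on $H$. Assume also that for all $T>0$ and all $f$ in a subset of $C(H)$ with dense linear span,
\begin{equation}\label{equi}
\lim_{\eta\to0}\ \limsup_{\delta\to0}\ \sup_{k\delta\le T,\ d(x,y)\le\eta}E|K_kf(x)-K_kf(y)|=0.
\end{equation}
Then there is a flow on $H$ such that $\Pi_n^{\lfloor t/\delta\rfloor}F\to P^{(n)}_tF$ for all $F\in C(H^n)$, uniformly on $H^n$ and locally uniformly in $t$.
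\end{lemma}
\begin{proof}
Condition (\ref{equi}) extends to all $f\in C(H)$. Let $F=f_1\otimes\cdots\otimes f_n$ with $\|f_i\|_\infty\le1$. Then
$$|\Pi^k_nF(x)-\Pi^k_nF(y)|\le\sum_iE|K_kf_i(x_i)-K_kf_i(y_i)|,$$
\begin{equation}\label{time}
\|\Pi_n^{k+l}F-\Pi_n^kF\|_\infty\le\|\Pi_n^lF-F\|_\infty\le\sum_i\sup_zP_{l\delta}|f_i-f_i(z)|(z).
\end{equation}
The right-hand side of (\ref{time}) tends to $0$ with $l\delta$. So the functions $(t,x)\mapsto\Pi_n^{\lfloor t/\delta\rfloor}F(x)$ are asymptotically equicontinuous. Their pointwise limit is therefore continuous, and a finite net shows that the convergence is uniform on $[0,T]\times H^n$. This extends to all $F\in C(H^n)$ by density. The limits are Markov operators forming a compatible family. Uniform convergence gives the semigroup property, and (\ref{time}) gives strong continuity. Now apply (F1).
\end{proof}

\noindent For a scheme on $M\times\Theta$ which preserves labels, the limit is a joint flow. It satisfies (\ref{crit}) if the scheme does at the times $k\delta$.

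\section{Construction of an arc of flows.}
In this section we prove Theorem \ref{arc}. Let $(U_j)_{j\geq0}$ be independent uniform variables on $]0,1[$, independent of $(\bar K,K)$. For $p\in[0,1]$, define
$$Q^p_j=1_{\{U_j\le p\}}K_{j\delta,(j+1)\delta}+1_{\{U_j>p\}}\bar K_{j\delta,(j+1)\delta},\qquad K^p_k=Q_0^p\cdots Q^p_{k-1}.$$
Let $\mathcal G_p$ be generated by $\bar K$, the $U_j$, and the kernels $1_{\{U_j\le p\}}K_{j\delta,(j+1)\delta}$. These $\sigma$-fields increase with $p$. Since $(\bar K,K)$ has independent increments, the product giving $K_{0,k\delta}$ can be conditioned factor by factor:
\begin{equation}\label{mart}
K^p_kf(x)=E[K_{0,k\delta}f(x)\,|\,\mathcal G_p].
\end{equation}

The map $(t,x)\mapsto K_{0,t}f(x)$ is continuous into $L^2$. Choose variables $Z_i=K_{0,t_i}f_i(x_i)$, $i\geq1$, with $t_i$ dyadic and $\|f_i\|_\infty\le1$, which are $L^2$-dense among all the $K_{0,t}f(x)$ with $f\in C(M)$, $\|f\|_\infty\le1$. Set
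$$V_\delta(p)=\sum_{i\,:\,t_i\in\delta\N}2^{-i}\big\|E[Z_i|\mathcal G_p]\big\|_2^2.$$
By (\ref{mart}), each term is a polynomial in $p$. So $V_\delta$ is continuous and nondecreasing, with values in $[0,1]$. We can thus choose a nondecreasing function $p_\delta$ with $p_\delta(0)=0$, $p_\delta(1)=1$ and
\begin{equation}\label{lin}
V_\delta(p_\delta(\theta))=(1-\theta)V_\delta(0)+\theta V_\delta(1),\quad\theta\in[0,1].
\end{equation}
Martingale increments are orthogonal, so for $t_i\in\delta\N$,
\begin{equation}\label{hold}
\big\|E[Z_i|\mathcal G_{p_\delta(\theta)}]-E[Z_i|\mathcal G_{p_\delta(\theta')}]\big\|_2^2\le2^i|\theta-\theta'|.
\end{equation}

Consider the scheme $Q_j(x,\theta)=Q_j^{p_\delta(\theta)}(x)\otimes\delta_\theta$ on $M\times[0,1]$. Its one point motion is that of $K$, with a constant label. Fix $\|f\|_\infty\le1$ and $T,\gamma>0$. By compactness there is $I$ such that each $K_{0,t}f(x)$, $t\le T$, lies within $\gamma$ of some $Z_i$, $i\le I$. By (\ref{mart}) and (\ref{hold}), for $\delta$ small and $k\delta\le T$,
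\begin{multline*}
\big\|K_k^{p_\delta(\theta)}f(x)-K_k^{p_\delta(\theta')}f(y)\big\|_2\\
\le\|K_{0,k\delta}f(x)-K_{0,k\delta}f(y)\|_2+2\gamma+\big(2^I|\theta-\theta'|\big)^{1/2}.
\end{multline*}
This proves (\ref{equi}) for the functions $f(x)g(\theta)$, and Lemma \ref{limit} provides a joint flow $(K^\theta)$.

The endpoints of this flow have the law of $(\bar K,K)$. By (\ref{mart}), the scheme satisfies (\ref{crit}) for $\Theta_0=[0,\theta]$ and $\theta'\geq\theta$, so Lemma \ref{dom} gives the martingale property. The Feller property on $(M\times[0,1])^n$ shows that the law of $K^\theta$ is continuous in $\theta$. Finally, by (\ref{lin}),
$$V(\theta)=\sum_i2^{-i}E\big[(K^\theta_{0,t_i}f_i(x_i))^2\big]$$
is affine in $\theta$, and $V(1)-V(0)=\sum_i2^{-i}\|Z_i-E[Z_i|\bar K]\|_2^2>0$. As $V(\theta)$ depends only on the law of $K^\theta$, these laws are distinct. \qed

\section{Construction of the flows $K^m$.}

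Let $\bar K$ be as in Theorem \ref{main}, with one point semigroup $P$, and let $\varphi$ be given by (F3). Let $\varphi'$ be a second copy of $\varphi$, conditionally independent of $\varphi$ given $\bar K$. Since $(\bar K,\varphi)$ has independent increments, the conditional law of $\varphi$ given $\bar K$ factorizes over disjoint time intervals. Hence $(\bar K,\varphi,\varphi')$ is a joint flow. Its finite systems of particles have two properties.
\begin{itemize}
\item[(P1)] Any number of particles of $\bar K$, together with at most one particle of $\varphi$ and at most one of $\varphi'$, move as particles of $\bar K$.
\item[(P2)] Two particles of $\varphi$, or two of $\varphi'$, move as particles of $\bar K$ until they meet, and then stay together.
\end{itemize}
Since $\bar K$ is not a flow of mappings, there are $x_0\in M$ and a continuous $f_0:M\to[0,1]$ such that the two point motion $(X,Y)$ of $\bar K$ started at $(x_0,x_0)$ satisfies
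\begin{equation}\label{eps}
8\eps:=\int_0^\infty e^{-t}E\big[(f_0(X_t)-f_0(Y_t))^2\big]dt>0.
\end{equation}
Note that $\eps\le\frac18$. The objects $x_0,f_0,\eps$ do not depend on $\delta$.

\subsection{Partners and twins.}
Put $r=e^{-\delta}$ and $G=\sum_{j\geq0}(1-r)r^jP_{j\delta}$. Let $\nu=G(x_0,\cdot)$, and choose a Borel Markov kernel $\kappa$ such that
$$\nu(dx)\kappa(x,dy)=\sum_{j\geq0}(1-r)r^j\,\PP(X_{j\delta}\in dx,\ Y_{j\delta}\in dy).$$
We call $[j\delta,(j+1)\delta]$ the slab $j$, and write $\varphi_j=\varphi_{j\delta,(j+1)\delta}$. At the start of this slab, each site $x$ receives a \emph{partner} $y_j(x)$ with law $\kappa(x,\cdot)$. Partners are independent of each other and of the flows. Define
$$\psi_j(x)=\begin{cases}\varphi'_{j\delta,(j+1)\delta}(y_j(x))&\text{if }\varphi_{j\delta,t}(x)=\varphi'_{j\delta,t}(y_j(x))\text{ for some $t$ in the slab},\\ \varphi_j(x)&\text{otherwise.}\end{cases}$$
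From finitely many starting points, the maps $\varphi_j,\psi_j$ reach only finitely many sites at each step. Variables indexed by sites are drawn at these sites only, so they raise no problem of measurability.

The \emph{twins} issued from $x$ are, for $k\geq1$,
$$a_k=\varphi_{k-1}\circ\cdots\circ\varphi_1(\varphi_0(x)),\qquad b_k=\varphi_{k-1}\circ\cdots\circ\varphi_1(\psi_0(x)).$$
We write $E_x$ for expectations involving them, and set, for Borel $g\geq0$,
$$c(x)=\sum_{k\geq1}r^k\,\PP_x(a_k\ne b_k),\qquad\Gamma g(x)=\sum_{k\geq1}r^kE_x[g(a_k)+g(b_k);\ a_k\ne b_k].$$
Let $j(l)$ be the largest $j\le l$ such that $X$ and $Y$ meet during $[j\delta,l\delta]$. The next identity is the reason for our choice of $\kappa$.

\begin{lemma}\label{last}
For all nonnegative Borel functions $g$ on $M$ and $F$ on $M^2$,
\begin{multline*}
\int\nu(dx)g(x)\sum_{k\geq1}r^kE_x[F(a_k,b_k);\ a_k\ne b_k]\\
=\sum_{l\geq1}(1-r)r^lE\big[g(X_{j(l)\delta})F(X_{l\delta},Y_{l\delta});\ X_{l\delta}\ne Y_{l\delta}\big].
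\end{multline*}
In particular $\nu(c)\le1$ and $\nu\Gamma\le2\nu$.
\end{lemma}
\begin{proof}
For $j<l$, the event $\{X_{l\delta}\ne Y_{l\delta},\ j(l)=j\}$ says that $X$ and $Y$ meet during the slab $j$ and do not meet during $[(j+1)\delta,l\delta]$. By (P1), the path of $\varphi$ from $x$ and the path of $\varphi'$ from $y$ form a two point motion of $\bar K$. After the first slab, (P2) applies to the twins. So, given $y_0(x)=y$, the law of $(a_k,b_k)$ on $\{a_k\ne b_k\}$ is the law at time $k\delta$ of the two point motion of $\bar K$ from $(x,y)$, on the event that it meets during $[0,\delta]$ and not during $[\delta,k\delta]$. Apply the Markov property of $(X,Y)$ at time $j\delta$, and sum over $j$ and $k=l-j$. For the last assertion, take $g=1$ and recall that $X$ and $Y$ both have semigroup $P$.
\end{proof}

\noindent We will only allow the mass to split in the Borel set
$$S=\{G\beta\le1/\eps\},\qquad\textrm{where}\quad\beta=\sum_{n\geq0}\Big(\frac\eps2\Gamma\Big)^nc.$$

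\begin{lemma}\label{pot}
We have $\nu(\beta)\le2$, $\ G(1_S\beta)\le1/\eps$ on $M$, and $\nu(1_{S^c}c)\le2\eps$.
\end{lemma}
\begin{proof}
Lemma \ref{last} gives $\nu(\beta)\le\sum_n\eps^n\le2$. The second bound follows from the strong Markov property of the chain with kernel $P_\delta$ at its first visit to $S$. Let $J$ be the first $j$ such that $X_{j\delta}\notin S$. Then
$$2\geq G\beta(x_0)\geq E[r^JG\beta(X_{J\delta});\,J<\infty]\geq E[r^J]/\eps.$$
By Lemma \ref{last}, $\nu(1_{S^c}c)\le\sum_l(1-r)r^l\,\PP(J\le l)=E[r^J]\le2\eps$.
\end{proof}

\subsection{The scheme associated to $m$.}
Let $m\in\mathcal M$. Take variables $q_j(x)$ with law $m$ and Bernoulli variables $\xi_j$ with mean $\eps$, all independent of each other and of everything above. The slab $j$ is \emph{active} if $\xi_j=1$. Define
\begin{equation}\label{Q}
Q_j(x)=\delta_{\varphi_j(x)}+\xi_j1_S(x)\,q_j(x)\big(\delta_{\psi_j(x)}-\delta_{\varphi_j(x)}\big).
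\end{equation}
The chain with kernel $\Pi_n$ has a natural extension to continuous time. A particle which is at $x$ when the slab $j$ starts tosses its own coin, with success probability $\xi_j1_S(x)q_j(x)$. In case of failure it follows $\varphi$. In case of success it follows $\varphi$ until it meets the path of $\varphi'$ issued from $y_j(x)$, and then follows that path to the end of the slab.

\begin{lemma}\label{switch}
Fix a slab. Condition on the past, on $\xi_j$, on the partners and on the coins. Then, during this slab:\\
(i) one particle of the scheme and any number of particles of $\bar K$ move as particles of $\bar K$;\\
(ii) two particles of the scheme started at distinct sites move as particles of $\bar K$ until they meet;\\
(iii) the probability that a given particle moves by more than $\eta$ between a given stopping time and the end of the slab, conditionally on the past at that time, is at most
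$$\gamma_\delta(\eta)=\sup_{z\in M,\,u\le\delta}P_u\big(z,\{d(z,\cdot)>\eta\}\big),$$
which tends to $0$ with $\delta$.
\end{lemma}
\begin{proof}
We work in the filtration of the finite system of particles of $\bar K,\varphi,\varphi'$ involved. A switch happens at a stopping time, and replaces a particle of $\varphi$ by a particle of $\varphi'$ at the same place. By (P1) and the strong Markov property, this does not change the conditional law of the future of the system in (i). By (P1) and (P2), it does not change the conditional law of the future of the pair in (ii), stopped when it meets. There are at most two switches, and removing them one at a time, last first, proves (i) and (ii). In the same way, each particle of the scheme is strong Markov with semigroup $P$ in this filtration, which gives (iii).
\end{proof}

\noindent In particular $\Pi_1=P_\delta$. The kernels (\ref{Q}) are not continuous in $x$, but the inactive slabs restore continuity in the limit.

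\begin{lemma}\label{cont}
The scheme (\ref{Q}) satisfies (\ref{equi}).
\end{lemma}
\begin{proof}
Let $f:M\to[0,1]$ be continuous and put $\rho_k(x,y)=E|K_kf(x)-K_kf(y)|$. Denote by $\omega_\delta(\eta)\le1$ the supremum in (\ref{equi}). Let
$$\omega(\eta)=\sup_{t\le T,\ d(x,y)\le\eta}E|f(\varphi_{0,t}(x))-f(\varphi_{0,t}(y))|.$$
This tends to $0$ with $\eta$, because the two point semigroup of $\varphi$ is Feller and preserves the diagonal.

The triangle inequality gives $\rho_{k+1}\le\Pi_2\rho_k$, and $\rho_k$ vanishes on the diagonal. Let $(Z,Z')$ be two particles of the scheme started at $x\ne y$, with $d(x,y)\le\eta$. Let $\tau$ be their meeting time in continuous time, and $J=\lceil\tau/\delta\rceil$. By optional stopping at $J\wedge k$,
$$\rho_k(x,y)\le E\big[|f(Z_{k\delta})-f(Z'_{k\delta})|;\ J>k\big]+E\big[\rho_{k-J}(Z_{J\delta},Z'_{J\delta});\ J\le k\big].$$
By Lemma \ref{switch} (ii) and (P2), the first term is at most $\omega(\eta)$. If the slab $J-1$ is inactive, both particles follow $\varphi$ in it, so $Z_{J\delta}=Z'_{J\delta}$. By Lemma \ref{switch} (ii), the chance of a first meeting in a given slab does not depend on whether the slab is active. So the slab $J-1$ is active with probability at most $\eps$. By Lemma \ref{switch} (iii), $d(Z_{J\delta},Z'_{J\delta})>\eta$ has probability at most $2\gamma_\delta(\eta/2)$. Therefore
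$$\omega_\delta(\eta)\le\omega(\eta)+\eps\,\omega_\delta(\eta)+2\gamma_\delta(\eta/2),$$
and $\limsup_{\delta\to0}\omega_\delta(\eta)\le2\omega(\eta)$.
\end{proof}

\noindent We define $K^m$ as the flow associated to (\ref{Q}) by Lemma \ref{limit}, and denote its semigroups by $P^{(n),m}$.

\begin{prop}\label{first}
Property (a) holds. If $m\le m'$ in the convex order, then $K^{m'}$ dominates $K^m$.
\end{prop}
\begin{proof}
Run the scheme on $M\times\{0,1\}$ which uses $\bar K_{j\delta,(j+1)\delta}$ for the label $0$ and (\ref{Q}) for the label $1$. It satisfies (\ref{equi}), and it satisfies (\ref{crit}) with $\Theta_0=\{0\}$ by Lemma \ref{switch} (i). So $K^m$ dominates $\bar K$.

If $m\le m'$ in the convex order, Strassen's theorem gives a coupling with $E[q'|q]=q$. Run the two schemes with independent copies of this coupling, all other variables being common. The $Q_j$ are independent and affine in the $q_j$, so the conditional expectation of $K'_kf(x)$ given all variables except the $q'_j$ is $K_kf(x)$. Lemma \ref{dom} applies again.

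It remains to compare the two point motions. Let $F\in C(M^2)$, let $t=k\delta$ be dyadic, and keep the notation of the previous proof. Then
$$\Pi_2^kF(x,y)=E[F(Z_t,Z'_t);\ \tau>t]+E\big[\Pi_2^{k-J}F(Z_{J\delta},Z'_{J\delta});\ \tau\le t\big].$$
By Lemma \ref{switch} (ii), (iii) and the uniform convergence in Lemma \ref{limit}, we obtain
$$P^{(2),m}_tF(x,y)=E[F(\bar Z_t);\ \tau>t]+E\big[P^{(2),m}_{t-\tau}F(\bar Z_\tau);\ \tau\le t\big],$$
where $\bar Z$ is the two point motion of $\bar K$ from $(x,y)$. Consider the process which follows $\bar Z$ up to time $\tau$ and then evolves with $P^{(2),m}$. By this identity and the Markov property of $\bar Z$, it is Markov with semigroup $P^{(2),m}$. It is thus the two point motion of $K^m$.
\end{proof}

\section{Unicity of the measure associated to $K^m$.}

\subsection{Estimates which are uniform in $\delta$ and $m$.}
Let $f:M\to[0,1]$ be continuous. Write $h^k_j=Q_j\cdots Q_{k-1}f$, with $h^k_k=f$. The effect at step $k$ of a split at $x$ in the first slab is
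$$\Delta_k(x)=h^k_1(\psi_0(x))-h^k_1(\varphi_0(x)).$$
Without later splits it would be $\Delta^0_k(x)=f(b_k)-f(a_k)$. Both are bounded by $1$ in absolute value.

\begin{lemma}\label{effect}
For all $x\in M$,
$$\sum_{k\geq1}r^kE|\Delta_k(x)|\le\beta(x),\qquad\sum_{k\geq1}r^kE|\Delta_k(x)-\Delta^0_k(x)|\le\frac\eps2\Gamma\beta(x).$$
\end{lemma}
\begin{proof}
If $z_{i+1}=\varphi_i(z_i)$ for $i\geq1$, then by (\ref{Q}) and telescoping,
$$h^k_1(z_1)-f(z_k)=\sum_{i=1}^{k-1}\xi_i1_S(z_i)q_i(z_i)\big(h^k_{i+1}(\psi_i(z_i))-h^k_{i+1}(\varphi_i(z_i))\big).$$
Subtract the identities for $z=b$ and $z=a$. The terms with $a_i=b_i$ cancel. Put $e_k(x)=E|\Delta_k(x)|$. By independence, and since $m$ has mean $\frac12$,
\begin{equation}\label{tele}
E|\Delta_k(x)-\Delta^0_k(x)|\le\frac\eps2\sum_{i=1}^{k-1}E_x\big[e_{k-i}(a_i)+e_{k-i}(b_i);\ a_i\ne b_i\big].
\end{equation}
Also $E|\Delta^0_k(x)|\le\PP_x(a_k\ne b_k)$. So $s_l=\sum_{k\le l}r^ke_k$ satisfies $s_l\le c+\frac\eps2\Gamma s_{l-1}$, with $s_0=0$. By induction $s_l\le\beta$, which is the first bound. Inserting it in (\ref{tele}) gives the second.
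\end{proof}

\begin{lemma}\label{moments}
Take $f=f_0$ and set $I_n=\int_S\nu(dx)\sum_{k\geq1}r^kE|\Delta_k(x)|^n$. For $\delta$ small enough, $I_n\geq(\eps/2)^{n-1}$ for all $n\geq2$ and $m\in\mathcal M$.
\end{lemma}
\begin{proof}
By Lemmas \ref{effect} and \ref{pot}, $I_1\le2$. By Lemma \ref{last} and (\ref{eps}),
$$\int\nu(dx)\sum_kr^kE[\Delta^0_k(x)^2]=\sum_l(1-r)r^lE\big[(f_0(X_{l\delta})-f_0(Y_{l\delta}))^2\big]\longrightarrow8\eps.$$
Restricting the integral to $S$ lowers it by at most $\nu(1_{S^c}c)\le2\eps$. Since $\Delta_k^2\geq(\Delta_k^0)^2-2|\Delta_k-\Delta^0_k|$, replacing $\Delta^0_k$ by $\Delta_k$ lowers it by at most $\eps\,\nu\Gamma\beta\le4\eps$. So $I_2\geq\eps$ for $\delta$ small. H\"older's inequality now gives $I_n\geq I_2^{n-1}/I_1^{n-2}$.
\end{proof}

\noindent Let $Z^1,\dots,Z^n$ be particles of the scheme started at $x_0$, and define
$$\mu_n(dx)=\sum_{l\geq0}(1-r)r^l\,\PP(Z^1_{l\delta}=\cdots=Z^n_{l\delta}\in dx).$$

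\begin{lemma}\label{together}
We have $\mu_n\geq(1-\eps)^{n-1}\nu$.
\end{lemma}
\begin{proof}
Fix $l$ and a particle $Z$ started at $x_0$. For $j\le l$, put $z_j=\varphi_{l-1}\circ\cdots\circ\varphi_j(Z_{j\delta})$. Thus $z_l=Z_{l\delta}$ and $z_0=Z^0_{l\delta}$, where $Z^0$ is the path of $\varphi$ from $x_0$. The points $z_j$ and $z_{j+1}$ can differ only if the coin of $Z$ in the slab $j$ is a success. Given $Z_{j\delta}$, this has probability at most $\eps/2$, and then $(z_j,z_{j+1})$ is distributed as the twins $(a_{l-j},b_{l-j})$ issued from $Z_{j\delta}$.

Suppose $z_0\ne z_l$. The first index $j$ with $z_j\ne z_{j+1}$ satisfies $z_j=z_0$, and the last one satisfies $z_{j+1}=z_l$. Hence, for Borel $g\geq0$,
$$\big(g(z_0)+g(z_l)\big)1_{\{z_0\ne z_l\}}\le\sum_{j<l}\big(g(z_j)+g(z_{j+1})\big)1_{\{z_j\ne z_{j+1}\}}.$$
Since $Z_{j\delta}$ has law $P_{j\delta}(x_0,\cdot)$, summing over $l$ and using Lemma \ref{last} yields
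$$\sum_l(1-r)r^lE\big[g(Z^0_{l\delta})+g(Z_{l\delta});\ Z_{l\delta}\ne Z^0_{l\delta}\big]\le\frac\eps2\nu\Gamma g\le\eps\,\nu(g).$$
At any time, $g(Z^1)1_{\{Z^1\ne Z^2\}}\le g(Z^1)1_{\{Z^1\ne Z^0\}}+g(Z^0)1_{\{Z^2\ne Z^0\}}$. So $\nu-\mu_2\le\eps\nu$.

Finally let $L$ be an independent variable with $\PP(L=l)=(1-r)r^l$, and put $w=K_L(x_0,\{Z^1_{L\delta}\})$. The particles are independent given the kernels, so the density of $\mu_n$ with respect to $\nu$ is $E[w^{n-1}|Z^1_{L\delta}=x]$. Jensen's inequality reduces the claim to the case $n=2$.
\end{proof}

\subsection{Dependence on $m$.}
Define
$$\Phi_n(m)=\int_0^\infty e^{-t}E\big[(K^m_{0,t}f_0(x_0))^n\big]dt.$$
This number depends only on the $n$ point motion of $K^m$.

\begin{prop}\label{sep}
Let $m\ne m'$ in $\mathcal M$, and let $n$ be the first integer such that $m_n\ne m'_n$. Then
$$|\Phi_n(m)-\Phi_n(m')|\geq(\eps/4)^n\,|m_n-m'_n|.$$
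\end{prop}
\begin{proof}
The odd moments of $q-\frac12$ vanish under both measures, so $n$ is even. We mark with a prime the objects related to $m'$.

If $n$ particles are not all at one site, their transition probability involves only moments of order less than $n$, because distinct sites use independent variables $q_j(x)$. So $\Pi_n$ and $\Pi'_n$ agree outside the points $(x,\dots,x)$. At such a point, expanding $Q_0(x)^{\otimes n}$ in powers of $q_0(x)$ gives
$$(\Pi_n-\Pi'_n)F(x,\dots,x)=\eps(m_n-m'_n)1_S(x)\,E\big[(\delta_{\psi_0(x)}-\delta_{\varphi_0(x)})^{\otimes n}F\big].$$
For $F=(\Pi'_n)^{k-1}f_0^{\otimes n}$, the last expectation equals $E[\Delta'_k(x)^n]$. Now use
$$\Pi_n^l-(\Pi'_n)^l=\sum_{j<l}\Pi_n^j(\Pi_n-\Pi'_n)(\Pi'_n)^{l-j-1}$$
to obtain
\begin{multline*}
\sum_l(1-r)r^l\big(\Pi_n^l-(\Pi'_n)^l\big)f_0^{\otimes n}(x_0,\dots,x_0)\\
=\eps(m_n-m'_n)\int_S\mu_n(dx)\sum_{k\geq1}r^kE[\Delta'_k(x)^n].
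\end{multline*}
As $n$ is even, Lemmas \ref{together} and \ref{moments} bound the integral from below by $(1-\eps)^{n-1}(\eps/2)^{n-1}\geq(\eps/4)^{n-1}$. By Lemma \ref{limit}, the left-hand side tends to $\Phi_n(m)-\Phi_n(m')$.
\end{proof}

\begin{prop}\label{lip}
Let $F=f_1\otimes\cdots\otimes f_n$, with $f_i:M\to[0,1]$ continuous, and let $(q,q')$ be any coupling of $m$ and $m'$. For all $x\in M^n$,
$$\int_0^\infty e^{-t}\big|P^{(n),m}_tF(x)-P^{(n),m'}_tF(x)\big|dt\le n\,E|q-q'|.$$
\end{prop}
\begin{proof}
Run the two schemes with independent copies of $(q,q')$, all other variables being common. We have $K_l-K'_l=\sum_{j<l}K_j(Q_j-Q'_j)Q'_{j+1}\cdots Q'_{l-1}$. By (\ref{Q}) and Lemmas \ref{effect} and \ref{pot},
$$\sum_l(1-r)r^lE|K_lf_i(x_i)-K'_lf_i(x_i)|\le\eps\,E|q-q'|\;G(1_S\beta)(x_i)\le E|q-q'|.$$
Sum over $i$ and let $\delta\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
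The kernel $\Pi_n$ depends on $m$ only through $m_1,\dots,m_n$, and the same is then true of $P^{(n),m}$. With Proposition \ref{sep} and compatibility, this proves (b).

By (\ref{time}), the functions $t\mapsto P^{(n),m}_tF(x)$, $m\in\mathcal M$, are equicontinuous. Proposition \ref{lip} therefore shows that the law of $K^m$ is continuous in $m$. It is one to one by (b), and $\mathcal M$ is compact. With Proposition \ref{first}, this proves (c).

For $m^*=\frac12(\delta_0+\delta_1)$, the measures $Q_j(x)$ are Dirac masses, so $K^{m^*}$ is a flow of mappings by (F1). If $K^m$ is a flow of mappings, then $\Phi_2(m)=\int_0^\infty e^{-t}P_tf_0^2(x_0)dt=\Phi_2(m^*)$. Proposition \ref{sep} gives $m_2=\frac12$, that is $m=m^*$. Lastly, $\mu_2(M)\geq1-\eps$ and the diagonal is closed. So two particles of $K^m$ started at $x_0$ satisfy $\int_0^\infty e^{-t}\PP(Z^1_t=Z^2_t)dt\geq1-\eps$. This proves (d).
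\end{proof}

\section{Flows associated to $(E)$ and sticky flows.}

\subsection{Proof of Theorem \ref{sde}.}
The coefficients of $(E)$ are only measurable, so we identify solutions by conditioning.

\begin{lemma}\label{solves}
Let $(K,W)$ be a flow on $M\sqcup\T$, where $K$ has one point semigroup $P$. It solves $(E)$ in each of the following cases.\\
(i) $K_{s,t}(x)=E[\hat K_{s,t}(x)|\mathcal G]$, where $(\hat K,W)$ solves $(E)$ and $\mathcal G\supset\sigma(W)$.\\
(ii) $E[K|W]$ is a pure solution of $(E)$.
\end{lemma}
\begin{proof}
By stationarity we take $s=0$. Fix $t,x,f$, and let $R(K)$ be the difference between the two sides of $(E)$. Take a partition of $[0,t]$, and write $[u]$ for its last point before $u$. Take also $a,g_k\in C_0(M)$, with only finitely many nonzero $g_k$. Set
$$\tilde R(K)=K_{0,t}f(x)-f(x)-\sum_k\int_0^tK_{0,[u]}g_k(x)W^k(du)-\int_0^tK_{0,[u]}a(x)du.$$
This is a finite sum, affine in $K$, with coefficients which are functions of $W$. Let $X$ be the one point motion from $x$. By It\^o's isometry and Jensen's inequality, $\|R(K)-\tilde R(K)\|_2$ is at most
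$$\gamma:=\Big(\int_0^t\sum_k\|D_kf(X_u)-g_k(X_{[u]})\|_2^2\,du\Big)^{1/2}+\int_0^t\|Af(X_u)-a(X_{[u]})\|_2\,du.$$
The same bound holds with $\delta_{X_u}$ in place of $K_{0,u}(x)$. The number $\gamma$ depends on $K$ only through $P$. It can be made arbitrarily small, by choosing first $a,g_k$ and then the partition.

In case (i), $\tilde R(K)=E[\tilde R(\hat K)|\mathcal G]$ and $\|\tilde R(\hat K)\|_2\le\gamma$. In case (ii), sample $X$ at the partition times as a Markov chain in the environment $K$. Then $\tilde R(K)=E[\tilde R(\delta_X)|K,W]$. By independence of increments, the joint law of this chain and $W$ is the same as for the flow $E[K|W]$. So $\|\tilde R(\delta_X)\|_2\le\gamma$ by purity. In both cases $\|R(K)\|_2\le2\gamma$, whence $R(K)=0$.
\end{proof}

By (F2), the flow $(K,W)$ on $M\sqcup\T$ dominates $(K^W,W)$, and the latter solves $(E)$ by Lemma \ref{solves} (i). A random probability measure whose conditional expectation is a Dirac mass is equal to that mass. Hence a flow on $M\sqcup\T$ which dominates $(K^W,W)$ coincides with $W$ on $\T$. For the same reason, $K=K^W$ if $K^W$ is a flow of mappings.

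To prove (1), apply Theorem \ref{arc} on $M\sqcup\T$. We get flows $(K^\theta,W)$, which solve $(E)$ by Lemma \ref{solves} (i). In the function $V$ of Section 3, the terms with $x_i\in\T$ are constant. So the laws of the $K^\theta$ on $M$ are distinct.

To prove (2), suppose that $K^W$ is not a flow of mappings. Particles on $\T$ stay at a constant distance, so $(K^W,W)$ satisfies $(C)$. Apply Theorem \ref{main} to it. The base point $x_0$ lies in $M$, so (a)--(d) remain true after restriction to $M$. The resulting flows $(K^m,W)$ satisfy $E[K^m|W]=K^W$, and they solve $(E)$ by Lemma \ref{solves} (ii). \qed

\subsection{Proof of Corollary \ref{line}.}
The equation $dX=\sigma(X)dW$ has a weak solution from every point, which is unique in law (\cite{KS}, Section 5.5). Since $dW=dX/\sigma(X)$, the law of $(X,W)$ is unique as well. Let $\bar K_{s,t}(x)$ be the conditional law, given $W$, of the value at time $t$ of a solution started from $x$ at time $s$. Uniqueness in law gives the flow property.

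Let $X,Y$ be solutions from $x,y$ which are conditionally independent given $W$. They are solutions in a common filtration (\cite{KS}, Section 5.3.D). The continuous martingale $X-Y$ keeps its sign up to time $\tau$, so
\begin{equation}\label{one}
E\big[|X_t-Y_t|;\ \tau>t\big]=|x-y|.
\end{equation}
The process equal to $Y$ before $\tau$ and to $X$ afterwards is again a solution from $y$. Thus, for Lipschitz $f$,
$$E|\bar K_{0,t}f(x)-\bar K_{0,t}f(y)|\le\mathrm{Lip}(f)\,|x-y|.$$
The other conditions defining a flow are clear, since $\sigma$ is bounded. So $(\bar K,W)$ is a flow, and it satisfies $(C)$ by (\ref{one}). Conditioning It\^o's formula on $W$ shows that it is a pure Wiener solution. By uniqueness of the law of $(X,W)$, it is a flow of mappings exactly when pathwise uniqueness holds from every point.

Now let $K$ be any solution, and let $X$ be a particle of $K$ run jointly with $W$. Applying $(E)$ to the identity function gives $E_x[(X_t-x)W_t]=\int_0^tP_u\sigma(x)du$. By the Markov property, $d\langle X,W\rangle_t=\sigma(X_t)dt$. Also $X$ is a continuous martingale with $d\langle X\rangle_t=\sigma^2(X_t)dt$. Hence $X-\int\sigma(X)dW$ is constant, and $E[K|W]=\bar K$. Theorem \ref{sde} (2) concludes. \qed

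\subsection{Proof of Corollary \ref{sticky}.}
Apply Theorem \ref{main} to $\bar K_{s,t}=P_{t-s}$. Here $\varphi$ and $\varphi'$ are independent, and in each of them particles are independent until two of them meet. So Lemma \ref{switch} (ii) holds for $n$ particles, with the same proof. So does the last part of the proof of Proposition \ref{first}. This gives the description of the $n$ point motions.

It remains to check $(C)$ in the examples. For Walsh Brownian motion it is clear away from the origin. Consider two independent copies. Whenever one is at the origin and the other is at distance $\ell$, they meet within time $\ell^2$ with a probability bounded below independently of $\ell$. By recurrence they meet a.s. By scaling, the meeting time from $(0,y)$ then tends to $0$ in probability as $y\to0$.

In the L\'evy case, the difference of two independent copies is a symmetric L\'evy process with exponent $2\,\mathrm{Re}\,\Psi$. It has a bounded continuous $1$-potential density $u$, and $E_{x,y}[e^{-\tau}]=u(y-x)/u(0)$ (\cite{Be}, Section II.5). This tends to $1$ as $y\to x$. \qed

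\begin{thebibliography}{99}
\bibitem{B} M. T. Barlow. One dimensional stochastic differential equations with no strong solution. \emph{J. London Math. Soc.} 26 (1982), 335--347.
\bibitem{Be} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{GH} K. Gawedzki and P. Horvai. Sticky behavior of fluid particles in the compressible Kraichnan model. \emph{J. Stat. Phys.} 116 (2004), 1247--1300.
\bibitem{H} H. Hajri. Stochastic flows related to Walsh Brownian motion. \emph{Electron. J. Probab.} 16 (2011); arXiv:1101.1575.
\bibitem{HR} H. Hajri and O. Raimond. Stochastic flows and an interface SDE on metric graphs. \emph{Stochastic Process. Appl.} 126 (2016); arXiv:1310.3576.
\bibitem{HW} C. Howitt and J. Warren. Consistent families of Brownian motions and stochastic flows of kernels. \emph{Ann. Probab.} 37 (2009), 1237--1272.
\bibitem{HW2} C. Howitt and J. Warren. Dynamics for the Brownian web and the erosion flow. \emph{Stochastic Process. Appl.} 119 (2009), 2028--2051.
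\bibitem{KS} I. Karatzas and S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}, second edition. Springer, 1991.
\bibitem{LR02} Y. Le Jan and O. Raimond. Integration of Brownian vector fields. \emph{Ann. Probab.} 30 (2002), 826--873.
\bibitem{LR04} Y. Le Jan and O. Raimond. Flows, coalescence and noise. \emph{Ann. Probab.} 32 (2004), 1247--1315. Correction: \emph{Ann. Probab.} 48 (2020).
\bibitem{LRs} Y. Le Jan and O. Raimond. Sticky flows on the circle and their noises. \emph{Probab. Theory Related Fields} 129 (2004), 63--82.
\bibitem{LR06} Y. Le Jan and O. Raimond. Flows associated to Tanaka's SDE. \emph{ALEA} 1 (2006), 21--34.
\bibitem{SSS} E. Schertzer, R. Sun and J. M. Swart. Stochastic flows in the Brownian web and net. \emph{Mem. Amer. Math. Soc.} 227 (2014).
\bibitem{T} B. Tsirelson. Nonclassical stochastic flows and continuous products. \emph{Probab. Surv.} 1 (2004), 173--298.
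\end{thebibliography}

\end{document}
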